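\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\tK}{\widetilde{K}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Bellows conjecture in hyperbolic manifolds]{Totally geodesic submanifolds and the Bellows conjecture in hyperbolic manifolds}
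\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \textit{flexible polyhedron} in an $n$-dimensional hyperbolic manifold~$M$ is a closed polyhedral hypersurface that can be deformed while its faces stay rigid. The \textit{Bellows conjecture} for~$M$ asserts that such deformations preserve the enclosed volume. For the Lobachevsky space itself, $n\ge3$, this was proved by Gaifullin and by Li. We show that for every even $n\ge4$ the conjecture fails in some closed hyperbolic $n$-manifolds, and we identify the cause. The volume of a bounded polyhedron can vary only if $n$ is even and $M$ contains a closed totally geodesic submanifold of codimension~$2$. Conversely, for even~$n$, any such submanifold with finite normal holonomy gives a counterexample. This decides the conjecture for bounded polyhedra in all arithmetic hyperbolic manifolds.
\end{abstract}

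\maketitle

\section{Introduction}

Let $\Lambda^n$ be the Lobachevsky space of curvature~$-1$ and dimension $n\ge3$. By a \textit{hyperbolic manifold} we mean a quotient $M=\Lambda^n/\Gamma$, where $\Gamma$ is a discrete torsion-free group of orientation-preserving isometries. Its volume may be infinite. A \textit{polyhedron} in~$M$ is an oriented closed polyhedral hypersurface, possibly self-intersecting and possibly with some vertices at infinity. A \textit{flexion} is a continuous deformation in which every face moves as a rigid body. We say that the \textit{Bellows conjecture holds in~$M$} if no flexion changes the generalized oriented volume. Precise definitions are in Section~\ref{section_def}.

Flexible polyhedra in Euclidean $3$-space were found by Bricard~\cite{Bri97}, and embedded ones by Connelly~\cite{Con77}. Sabitov~\cite{Sab96} proved that their volumes are constant, and Gaifullin~\cite{Gai12} extended this to all higher dimensions. In spheres, and even in open hemispheres, the volume can vary \cite{Ale97}, \cite{Gai15a}. Gaifullin~\cite{Gai15b} proved the conjecture for bounded polyhedra in~$\Lambda^n$ with $n$ odd. The cases left open there have recently been settled by Li, who treated even dimensions in~\cite{Li26a} and vertices at infinity in~\cite{Li26b}. So in~$\Lambda^n$ the answer does not depend on the parity of~$n$.

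These theorems say nothing about polyhedra in~$M$ that do not lift to~$\Lambda^n$. The Euclidean theorem certainly does not pass to quotients: the product of a flexible plane quadrilateral and a flat $(n-2)$-torus has variable volume. The purpose of this paper is to study the hyperbolic quotients. Here the parity of the dimension turns out to be decisive.

\begin{theorem}\label{theorem_main}
Let $n\ge3$. The Bellows conjecture holds in all hyperbolic $n$-manifolds if and only if $n$ is odd. For every even $n\ge4$ it fails for a bounded polyhedron in a closed hyperbolic $n$-manifold.
\end{theorem}

We shall deduce this from two more precise results. A \textit{totally geodesic submanifold} of~$M$ will mean an immersion $S=\Lambda^m/G\to M$, where $G\subset\Gamma$ preserves a plane $\Lambda^m\subset\Lambda^n$. Its \textit{normal holonomy} is the image of~$G$ in the orthogonal group of the normal space of this plane.

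\begin{theorem}\label{theorem_pos}
Suppose that the generalized oriented volume of some flexible polyhedron in a hyperbolic $n$-manifold~$M$, $n\ge3$, is not constant. Then $n$ is even, and $M$ contains a totally geodesic submanifold of codimension~$2$ and of finite volume. If the polyhedron is bounded, then this submanifold can be chosen closed.
\end{theorem}

\begin{theorem}\label{theorem_neg}
Let $n\ge4$ be even, and let a hyperbolic $n$-manifold~$M$ contain a closed totally geodesic submanifold of codimension~$2$ with finite normal holonomy. Then $M$ contains a bounded flexible polyhedron which is homologous to zero, has non-degenerate faces, and has non-constant generalized oriented volume.
\end{theorem}

For $M=\Lambda^n$, Theorem~\ref{theorem_pos} gives back the Bellows conjecture in Lobachevsky spaces. We stress that in Theorem~\ref{theorem_neg} the ambient manifold is not deformed.

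\begin{cor}\label{cor_arith}
Let $M$ be an arithmetic hyperbolic $n$-manifold, $n\ge3$. The Bellows conjecture for bounded polyhedra fails in~$M$ if and only if either $n=4$, or $n\ge6$ is even and $M$ is closed.
\end{cor}

The scheme of the proofs is as follows. By Schl\"afli's formula, the differential of the volume along an algebraic flexion extends to a meromorphic $1$-form on a compact Riemann surface, and the volume is constant exactly when this form has no residues. For odd~$n$ the residues vanish by the monodromy argument of~\cite{Gai15b}, which needs only minor changes. The main content of the paper is the even-dimensional case. Li~\cite{Li26a} expressed a residue as the total volume of certain $(n-2)$-cycles folded into copies of~$\Lambda^{n-2}$. In his setting these cycles are finite and so have zero volume. In ours they are invariant under subgroups of~$\Gamma$, and we show that a cycle of non-zero volume forces its group to be a lattice in a plane of codimension~$2$. For Theorem~\ref{theorem_neg} we place a hinged pentagon in each normal plane of the submanifold and join these pentagons into a flexible hypersurface. The joints use the same cancellation of poles as Gaifullin's flexible cross-polytopes of the simplest type~\cite[Sect.~5]{Gai13}. At one complex value of the parameter, two copies of the submanifold fold into opposite sheets of a hyperboloid. Their contributions to the residue cancel for odd~$n$ and add up for even~$n$.

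\begin{remark}
Theorem~\ref{theorem_neg} is not a full converse of Theorem~\ref{theorem_pos}. We do not know whether a closed submanifold with infinite normal holonomy yields a counterexample, or whether a non-compact one yields a counterexample with vertices at infinity. We also do not claim that our examples are embedded.
\end{remark}

Section~\ref{section_def} contains the definitions. In Section~\ref{section_cont} we reduce Theorem~\ref{theorem_pos} to a statement about residues and treat odd dimensions. Even dimensions are treated in Sections~\ref{section_cycles} and~\ref{section_pos}. In Sections~\ref{section_constr} and~\ref{section_neg} we prove Theorem~\ref{theorem_neg}; this proof uses only Section~\ref{section_def}. Corollary~\ref{cor_arith} and Theorem~\ref{theorem_main} are proved in Section~\ref{section_arith}.

\section{Flexible polyhedra in hyperbolic manifolds and their volumes}\label{section_def}

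We realize $\Lambda^n$ as the future sheet of the hyperboloid $\langle x,x\rangle=1$ in~$\R^{1,n}$, where $\langle x,x\rangle=x_0^2-x_1^2-\dots-x_n^2$. A subspace is \textit{Lorentzian} if it contains a timelike vector. Non-zero vectors of the closed future cone represent points of the compactification~$\overline\Lambda{}^n$. The oriented volume of a simplex in~$\overline\Lambda{}^k$, $k\ge2$, is zero if the simplex is degenerate, and otherwise equals
\begin{equation}\label{eq_vol}
\Vol(X_0,\dots,X_k)=\det(X_0,\dots,X_k)\int\Bigl(\sum_{j,l}\langle X_j,X_l\rangle\lambda_j\lambda_l\Bigr)^{-\frac{k+1}2}d\lambda,
\end{equation}
where the integral is over the standard simplex $\lambda_j\ge0$, $\sum\lambda_j=1$. The alternating sum of the volumes of the $k+2$ simplices spanned by $k+2$ points is zero.

For a set~$X$, let $C_*(X)$ be the chain complex generated by ordered tuples of elements of~$X$. If a group~$G$ acts on~$X$, then $C_*(X)_G$ is the complex of coinvariants.

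\begin{lem}\label{lem_cycle}
Let $G$ act on~$X$, and on~$\Lambda^k$ by orientation-preserving isometries, $k\ge2$. If $c\in C_k(X)_G$ is a cycle, then $\Vol\varphi(c)$ is the same for all equivariant mappings $\varphi\colon X\to\overline\Lambda{}^k$.
\end{lem}

\begin{proof}
For two such mappings, the prism operator
$$
(v_0,\dots,v_l)\mapsto\sum_j(-1)^j(\varphi v_0,\dots,\varphi v_j,\psi v_j,\dots,\psi v_l)
$$
is an equivariant chain homotopy. So $\psi(c)-\varphi(c)$ is a boundary in $C_*(\overline\Lambda{}^k)_G$, and $\Vol$ vanishes on boundaries.
\end{proof}

Let $K$ be a finite oriented $(n-1)$-dimensional pseudo-manifold. Its simplices of dimensions $n-1$ and $n-2$ are called \textit{facets} and \textit{ridges}.

\begin{defin}
Let $\tK$ be a simplicial complex with an action of~$\Gamma$ and a non-degenerate simplicial mapping $\tK\to K$ that identifies the simplices of~$K$ with the orbits of simplices of~$\tK$. A \textit{polyhedron}~$P$ in~$M$ assigns to the vertices~$v$ of~$\tK$, equivariantly, vectors~$x_v$ that either belong to~$\Lambda^n$ (\textit{finite} vertices) or are future null vectors (\textit{ideal} vertices). It is \textit{bounded} if all vertices are finite. It has \textit{non-degenerate faces} if the vertices of every simplex are linearly independent; we always require this of unbounded polyhedra. A \textit{flexion} is a continuous family of polyhedra in which $\langle x_u,x_v\rangle$ is constant for every edge~$[uv]$.
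\end{defin}

A bounded polyhedron is simply a mapping $K\to M$ that is straight on simplices, and $\tK$ is the induced covering. The use of null vectors means that the faces carry horospheres about the ideal vertices along with them.

After a subdivision, which only adds hinges, we may assume that no edge joins two ideal vertices. Then $\Gamma$ acts freely on simplices of positive dimension. Hence each such simplex has a finite star, and each ridge of~$\tK$ lies in exactly two facets. A vertex with a non-trivial stabilizer is called a \textit{cusp vertex}. This stabilizer fixes a null vector, so it is parabolic and determines the position of the vertex in~$\overline\Lambda{}^n$.

Order the vertices of~$K$ so that the ideal ones come last. Choose equivariantly reference points $o_v\in\Lambda^n$ for the non-cusp vertices, and put $o_v=x_v$ for the cusp vertices. The \textit{generalized oriented volume} is
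\begin{equation}\label{eq_gen_vol}
\CV(P)=\sum_{\sigma}\varepsilon_\sigma\sum_{j=0}^{n-1}(-1)^j\Vol(o_{v_0},\dots,o_{v_j},x_{v_j},\dots,x_{v_{n-1}}).
\end{equation}
Here $\sigma=[v_0<\dots<v_{n-1}]$ runs over representatives of the orbits of facets, and $\varepsilon_\sigma=\pm1$ is the coefficient of~$\sigma$ in the fundamental cycle. Each simplex in~\eqref{eq_gen_vol} has either a repeated vertex or at most one ideal vertex, so $\CV$ is continuous by~\eqref{eq_vol} and dominated convergence.

A change of the reference points adds a constant to~$\CV$. Indeed, the three prisms between three copies of~$\tK$ form a cycle, and by Lemma~\ref{lem_cycle} its volume is zero, since the copies can be made to coincide. If $\Gamma$ is trivial and all $o_v$ are equal, then \eqref{eq_gen_vol} is the usual definition~\cite[Sect.~7]{Gai15b}. For a smooth family of bounded polyhedra, Stokes' theorem shows that $\CV(P_{t_1})-\CV(P_{t_0})$ is the integral of the volume form over the mapping $[t_0,t_1]\times K\to M$. In particular, if $P_t$ bounds a region, this is the increment of the volume of that region.

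The next lemma is the analogue of~\cite[Lemma~11.1]{Gai15b}.

\begin{lem}\label{lem_degenerate}
For a smooth flexion~$P_t$ of a bounded polyhedron, there are finitely many flexions~$P_t^{(l)}$ of bounded polyhedra with non-degenerate faces such that $\CV(P_t)-\sum_l\CV(P^{(l)}_t)$ is constant. Their vertices are linear combinations of the vertices of~$P_t$ with constant coefficients.
\end{lem}

\begin{proof}
The functions $t\mapsto x_v(t)$ span a finite-dimensional vector space with a linear action of~$\Gamma$. Consider the rays in it whose values at a fixed~$t_0$ are future timelike. The group~$\Gamma$ acts on them freely and properly, and the quotient is a real projective manifold. The whole flexion is one mapping of~$K$ to this manifold, projective on simplices. The linear relations among the vertices of a simplex form the kernel of its Gram matrix, so they do not depend on~$t$. Thus a simplex is degenerate under this mapping exactly when it is degenerate in~$M$.

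Triangulate the image by projective simplices so that the image of each simplex of~$K$ is a subcomplex. The fundamental cycle of~$K$ goes to a simplicial cycle. Take the simplices of the latter with their multiplicities and orientations, glue them along ridges that cancel in pairs, and subdivide barycentrically twice. This gives finitely many oriented pseudo-manifolds, each facet of which lies in a non-degenerate facet of~$P_t$. Evaluation at~$t$ turns them into the required flexions, and together they sweep out the same volume as~$P_t$.
\end{proof}

Suppose now that the faces are non-degenerate. An oriented ridge~$F$ spans an oriented Lorentzian subspace~$U_F$. Orient $U_F^\perp$ so that $U_F\oplus U_F^\perp$ is positively oriented. Let $\sigma_+$ and~$\sigma_-$ be the facets whose boundaries contain~$F$ with the signs $+$ and~$-$. The \textit{oriented dihedral angle} $\alpha_F\in\R/2\pi\Z$ is the angle from~$\sigma_-$ to~$\sigma_+$ in~$U_F^\perp$. It does not depend on the orientation of~$F$, and for the boundary of a positively oriented simplex it is the interior dihedral angle. Let $V_F$ be the volume of~$F$. For $n=3$, an edge with an ideal vertex~$v$ is measured, with sign, up to the horosphere $\langle x,x_v\rangle=1$. The numbers~$V_F$ are constant during a flexion.

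\begin{lem}[Schl\"afli's formula]\label{lem_Schlaefli}
Along a smooth flexion with non-degenerate faces,
\begin{equation}\label{eq_Schlaefli}
d\CV=-\frac1{n-1}\sum_{F\subset K}V_F\,d\alpha_F,
\end{equation}
where the sum is over the ridges of~$K$.
\end{lem}

\begin{proof}
For a smooth family of non-degenerate simplices this is the classical formula. It remains true with ideal vertices, with the above convention for $n=3$, see~\cite{Mil94}. In the prism~\eqref{eq_gen_vol}, identify the two copies of every cusp vertex and discard the simplices with a repeated vertex. For generic reference points, the remaining simplices are non-degenerate near a given value of~$t$. Add their Schl\"afli formulae with signs. Modulo~$2\pi$, the signed sum of the angles at a ridge is~$\alpha_F$ for a ridge~$F$ of~$P_t$, is constant for a ridge of the reference copy, and is zero for any other ridge.
\end{proof}

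\section{The analytic continuation of volume}\label{section_cont}

In this section we follow~\cite[Sects.~8, 9]{Gai15b}. Fix $\tK$ and the products $\langle x_u,x_v\rangle$ on its edges. A polyhedron is determined by one vertex from each orbit, so the polyhedra with these data form a semi-algebraic set. Any two points of a connected component are joined by a semi-algebraic path, which is analytic outside a finite set~\cite{BCR98}. Since $\CV$ is continuous, it is enough to prove Theorem~\ref{theorem_pos} for flexions~$P_t$ whose coordinates are analytic algebraic functions on an interval. By Lemma~\ref{lem_degenerate}, we may assume that the faces are non-degenerate.

The parameter~$t$ and the coordinates lie in the field of meromorphic functions on a compact Riemann surface~$\CX$. Fix~$t_0$. For each facet~$\sigma$ there is a unique $g_\sigma(t)\in\SO^+(1,n)$ taking $x_v(t_0)$ to~$x_v(t)$ for all $v\in\sigma$. Its entries are polynomials in the coordinates, since it also matches the vector products of these vertices. Moreover, $g_{\gamma\sigma}=\gamma g_\sigma\gamma^{-1}$ for $\gamma\in\Gamma$.

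Let $U\subset\R^{1,n}$ be an oriented Lorentzian subspace of dimension $n-1$, let $n_1,n_2$ be a positive orthonormal basis of~$U^\perp$, and put $f_\pm=n_1\mp in_2$. Let $R_U(q)$ be the operator that is the identity on~$U$ and multiplies $f_\pm$ by~$q^{\pm1}$. Then $R_U(e^{i\varphi})$ is the rotation through~$\varphi$. Reversing the orientation of~$U$ gives $R_{-U}(q)=R_U(q)^{-1}$. From now on $U_F$ denotes the span of~$F$ at the moment~$t_0$. We have
\begin{equation}\label{eq_hinge}
g_{\sigma_+}=g_{\sigma_-}R_{U_F}(q_F),\qquad q_F=\exp i\bigl(\alpha_F(t)-\alpha_F(t_0)\bigr).
\end{equation}
So the functions~$q_F$ are meromorphic on~$\CX$, and by~\eqref{eq_Schlaefli} the form $d\CV$ extends to
$$
\omega=\frac{i}{n-1}\sum_{F\subset K}V_F\frac{dq_F}{q_F}.
$$
For $p\in\CX$ we put $r(p)=\sum_{F\subset K}V_F\ord_pq_F\in\R$.

\begin{lem}\label{lem_res}
If $r(p)=0$ for all $p\in\CX$, then $\CV(P_t)$ is constant.
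\end{lem}

\begin{proof}
The function $\sum V_F\log|q_F|$ is then harmonic on the whole of~$\CX$, hence constant. Therefore $\omega=0$.
\end{proof}

We use the following consequence of~\cite[Theorem~1.2]{Gai15b}. The volume of a bounded non-degenerate simplex in~$\Lambda^n$, as a function of the Gram matrix of its vertices, continues analytically along all paths of complex symmetric matrices with units on the diagonal and non-zero principal minors. \textit{If $n$ is odd, then continuation along a loop traversed twice changes the value at the initial real simplex by a purely imaginary number.} Ideal vertices are removed by a dilation argument familiar from scissors congruence theory, cf.~\cite{DuSa82}.

\begin{lem}\label{lem_ideal}
Let a non-degenerate simplex~$\Delta$ with one ideal vertex depend semi-algebraically on~$t$. On some subinterval, its volume is an integral linear combination of the volumes of bounded non-degenerate simplices that depend semi-algebraically on~$t$.
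\end{lem}

\begin{proof}
Place the ideal vertex at~$\infty$ in the upper half-space, and let $A$ be the Euclidean simplex under~$\Delta$. The dilated simplex~$k\Delta$ is congruent to~$\Delta$ and lies over~$kA$. Equally spaced hyperplanes parallel to the facets cut~$kA$ into translates of the hypersimplices $A_1=A,A_2,\dots,A_{n-1}$, and $A_j$ occurs $\binom{k+n-1-j}{n-1}$ times. Choose a polytope~$T_j$ over~$A_j$ whose only ideal vertex is~$\infty$. Above some height, $k\Delta$ coincides with the union of the corresponding translates of the~$T_j$. So
$$
\vol\Delta-\sum_{j=1}^{n-1}\binom{k+n-1-j}{n-1}\vol T_j
$$
is a difference of volumes of bounded polytopes. Multiply this by $(-1)^{k-1}\binom nk$ and sum over $k=1,\dots,n$. The coefficient of~$\vol T_j$ is a polynomial in~$k$ of degree $n-1$ that vanishes at~$0$, so only $\vol\Delta$ survives. All the choices, and the triangulations of the bounded polytopes, can be made semi-algebraically on a subinterval.
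\end{proof}

\begin{propos}\label{propos_odd}
If $n$ is odd, then $\CV(P_t)$ is constant.
\end{propos}

\begin{proof}
By~\eqref{eq_gen_vol} and Lemma~\ref{lem_ideal}, on a subinterval $\CV(P_t)$ is an integral linear combination of volumes of bounded non-degenerate simplices with algebraic Gram matrices. Replace $\CX$ by a finite branched covering on which these matrices are meromorphic. Delete the finitely many points at which an entry has a pole, a principal minor vanishes, or $\omega$ has a pole. Take a loop based at a remaining point of the subinterval and going once around a point~$p$. Along this loop traversed twice, the integral of~$\omega$ is the real number $-4\pi r(p)/(n-1)$. By the theorem quoted above it is purely imaginary. So $r(p)=0$, and Lemma~\ref{lem_res} applies.
\end{proof}

\section{Ridge cycles}\label{section_cycles}

Let $n\ge4$ and $m=n-2$. The construction of this section is due to Li~\cite{Li26a},~\cite{Li26b} in the case of trivial~$\Gamma$. We give it in full because we have to follow the action of~$\Gamma$.

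Fix $p\in\CX$ and a local coordinate~$z$ at~$p$. Regard meromorphic functions as elements of $\F=\C((z))$, and put $\CO=\C[[z]]$ and $L_0=\CO^{n+1}\subset\F^{n+1}$. The form $\langle\cdot,\cdot\rangle$ is extended bilinearly, and $\SO(\F)$ is its special orthogonal group. An \textit{arrow} is a pair of lattices
$$
e=(L,L')=(gL_0,\,gR_U(z)L_0),\qquad g\in\SO(\F),
$$
with $U$ as in Section~\ref{section_cont}. The reversed pair~$\bar e$ is also an arrow. Put
$$
W_e=(L\cap L')/z(L+L'),\qquad
\Omega_e(w_0,\dots,w_m)=\frac{i\det(w_0,\dots,w_m,\xi,\xi')}{\langle\xi,\xi'\rangle}\bmod z,
$$
where $w_j\in L\cap L'$, $\xi\in L\setminus L'$, and $\xi'\in L'\setminus L$. For $g=1$ we have
$$
L\cap L'=\CO U\oplus z\CO f_+\oplus\CO f_-,\qquad z(L+L')=z\CO U\oplus z\CO f_+\oplus\CO f_-.
$$
So $W_e=U\otimes\C$, with the scalar product obtained by reduction modulo~$z$. Modulo $L\cap L'$, the vectors $\xi$ and~$\xi'$ are non-zero multiples of $f_+$ and~$z^{-1}f_-$. Comparing the coefficients of~$z^{-1}$ in the numerator and the denominator, we get
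\begin{equation}\label{eq_Omega}
\Omega_e(w_0,\dots,w_m)=\det(\bar w_0,\dots,\bar w_m,n_1,n_2),
\end{equation}
where $\bar w_j\in U\otimes\C$ is the class of~$w_j$. Thus, for every arrow, $W_e$ is a complex quadratic space of dimension $m+1$ with a well-defined volume form~$\Omega_e$. These structures are natural under the action of $\SO(\F)\supset\Gamma$.

For an oriented ridge~$F$ of~$\tK$, put $k_F=\ord_pq_F$, and let $\varepsilon_F$ be the sign of~$k_F$ (either sign if $k_F=0$). By~\eqref{eq_hinge}, the distinct lattices
$$
g_{\sigma_-}R_{\varepsilon_FU_F}(z^j)L_0,\qquad j=0,\dots,|k_F|,
$$
form a path~$\pi_F$ of $|k_F|$ arrows from $g_{\sigma_-}L_0$ to~$g_{\sigma_+}L_0$. Reversing the orientation of~$F$ preserves~$k_F$ and reverses~$\pi_F$. Also $\pi_{\gamma F}=\gamma\pi_F$ for $\gamma\in\Gamma$. Let $Z_e$ be the formal sum, possibly infinite, of the oriented ridges~$F$ with $e\in\pi_F$.

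\begin{lem}\label{lem_closed}
$\partial Z_e=0$.
\end{lem}

\begin{proof}
Let $\eta$ be an oriented $(n-3)$-simplex. As $n\ge4$, its star is finite and its span~$U_\eta$ at the moment~$t_0$ is Lorentzian. Orient the ridges $F\supset\eta$ so that $\eta$ enters $\partial F$ with the sign~$+$. Each facet containing~$\eta$ is $\sigma_+$ for one of these ridges and $\sigma_-$ for another. Hence the paths~$\pi_F$ combine into closed paths.

The pointwise stabilizer of~$U_\eta$ in~$\SO(\F)$ is $\SO_3(\F)\cong\PGL_2(\F)$, and the stabilizer of~$L_0$ in it is $\PGL_2(\CO)$. So the orbit of~$L_0$ is the vertex set of the Bruhat--Tits tree~\cite[Ch.~II, \S1]{Ser80}. For $F\supset\eta$, the elements $R_{\pm U_F}(z)$ are conjugate to $\mathrm{diag}(z,1)$ under~$\PGL_2(\C)$, and so move~$L_0$ to adjacent vertices. Therefore, for a fixed facet $\sigma\supset\eta$, all the paths $g_\sigma^{-1}\pi_F$ run along edges of this tree. A closed path in a tree passes every edge equally often in both directions. So $e$ and~$\bar e$ occur in equally many of the paths~$\pi_F$, which means that the coefficient of~$\eta$ in~$\partial Z_e$ is zero.
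\end{proof}

If $e=(L,L')\in\pi_F$, then the vertices~$x_v$ of~$F$ lie in $L\cap L'$. Their classes $\bar x_v\in W_e$ have the same Gram matrix as the real ridge, so they span a real form of~$W_e$ of signature $(1,m)$. If $\eta\subset F$ is an $(n-3)$-face, this real form is spanned by the vertices of~$\eta$ and by a vector $\nu\perp\eta$ with $\langle\nu,\nu\rangle=-1$. Such a vector is unique up to sign. So two ridges of~$Z_e$ with a common $(n-3)$-face give the same real form, and their vertices lie in the same half of its light cone and its interior.

Split $Z_e$ into \textit{components} according to adjacency along $(n-3)$-faces. Each component~$Z$ is closed and determines a real form~$W_Z$ with a future cone, oriented by~$\Omega_e$. The stabilizer $\Gamma_Z\subset\Gamma$ of the pair $(e,Z)$ acts on~$W_Z$ preserving all these structures. It acts freely on the simplices of~$Z$ of positive dimension, with finitely many orbits. So $Z$ defines a cycle of the complex of $\Gamma_Z$-coinvariants. Let $\Vol(Z)$ be its volume under the equivariant mapping $v\mapsto\bar x_v$.

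\begin{propos}\label{propos_sum}
We have $2r(p)=\sum\Vol(Z)$, where the sum is over the finitely many $\Gamma$-orbits of pairs~$(e,Z)$.
\end{propos}

\begin{proof}
By~\eqref{eq_Omega}, a ridge~$F$ of~$Z$ has oriented volume $\varepsilon_FV_F$ in~$W_Z$. The right-hand side is the sum of these numbers over the $\Gamma$-orbits of pairs $(e,F)$ with $F$ oriented and $e\in\pi_F$. Over each ridge of~$K$ there are exactly $2|k_F|$ such orbits.
\end{proof}

\section{Proof of Theorem~\ref{theorem_pos}}\label{section_pos}

Suppose that the volume is not constant. By Proposition~\ref{propos_odd}, $n$ is even. By Lemma~\ref{lem_res} and Proposition~\ref{propos_sum}, there are a point~$p$, an arrow $e=(L,L')$, and a component~$Z$ of~$Z_e$ with $\Vol(Z)\ne0$. Put $G=\Gamma_Z$. The space~$W_Z$ comes from a complex degeneration of the polyhedron. We shall find a copy of it in~$\R^{1,n}$.

\begin{lem}\label{lem_irr}
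The representation of~$G$ in $W_Z\otimes\C=W_e$ is irreducible.
\end{lem}

\begin{proof}
Suppose that $W_Z$ has a proper non-zero invariant subspace~$E$. If $E$ is degenerate, then $E\cap E^\perp$ is an invariant null line, and we send all vertices of~$Z$ to the corresponding ideal point. Otherwise one of $E$ and~$E^\perp$ is Lorentzian, and we project the vectors~$\bar x_v$ orthogonally to it. In both cases we get an equivariant mapping under which all simplices are degenerate. By Lemma~\ref{lem_cycle}, $\Vol(Z)=0$, a contradiction. So $W_Z$ is irreducible. Its dimension $n-1$ is odd, so its complexification is irreducible too.
\end{proof}

\begin{lem}\label{lem_plane}
There are a $G$-invariant Lorentzian subspace $W\subset\R^{1,n}$ and an equivariant isometry $W_Z\to W$ that preserves the future cones.
\end{lem}

\begin{proof}
The trace of $\gamma\in G$ on~$L/zL$ is the reduction of its trace on~$\F^{n+1}$. Since $\gamma$ is a constant matrix, this is its trace on~$\R^{1,n}$. So $L/zL$ and $\R^{1,n}\otimes\C$ have equal characters, and hence the same composition factors. The space~$W_e$ is an irreducible subquotient of~$L/zL$. It therefore occurs in $E\otimes\C$ for some composition factor~$E$ of~$\R^{1,n}$. Then $\mathrm{Hom}_G(W_Z,E)\ne0$, and so $E\cong W_Z$.

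By Schur's lemma, an invariant bilinear form on~$W_Z$ is unique up to a factor. In particular, $W_Z$ has no invariant definite form. If $G$ preserved a null line $\ell\subset\R^{1,n}$, then all composition factors would come from $\ell$, $\ell^\perp/\ell$, and $\R^{1,n}/\ell^\perp$. They would be one-dimensional or have definite invariant forms, which is impossible. So all invariant subspaces are non-degenerate, and $\R^{1,n}$ is an orthogonal sum of irreducible ones. One summand~$W$ is Lorentzian and the others are definite. Hence $W\cong W_Z$. This isomorphism multiplies the scalar product by a constant, which is positive because $m\ge2$. A suitable real multiple of it is the required isometry.
\end{proof}

Let $\Lambda^m=W\cap\Lambda^n$ and $S=\Lambda^m/G$. This is an oriented totally geodesic submanifold of~$M$. Transfer the cycle~$Z$ to~$\Lambda^m$ by Lemma~\ref{lem_plane}, and take one ridge from each $G$-orbit. Let $\lambda(x)$ be the algebraic number of times these simplices cover a point $x\in S$. The function~$\lambda$ is integrable, and $\int_S\lambda=\pm\Vol(Z)\ne0$.

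Let $\beta$ be a compactly supported $(m-1)$-form on~$S$. Cut off every ideal vertex~$v$ by the horosphere $\langle x,\bar x_v\rangle=\epsilon$, and apply Stokes' theorem to the truncated simplices. The terms from their flat faces cancel, since $Z$ is a cycle and the horospheres are chosen equivariantly. The horospherical faces have volume $O(\epsilon^{m-1})$. Letting $\epsilon\to0$, we get $\int_S\lambda\,d\beta=0$. So $\lambda$ is almost everywhere equal to a constant, which is non-zero. Hence $S$ has finite volume. If the polyhedron is bounded, then $\lambda$ has compact support, so $S$ is closed. Theorem~\ref{theorem_pos} is proved.

\section{Construction of the flexible polyhedron}\label{section_constr}

Let $m=n-2$, and let $S=\Lambda^m/G$ be a closed totally geodesic submanifold with finite normal holonomy. Write $\R^{1,n}=W\oplus N$, where $W$ is the span of~$\Lambda^m$ and $N=W^\perp$. Passing to a subgroup of finite index, we may assume that $G$ acts trivially on~$N$; then $S$ is orientable. It is enough to construct the polyhedron in the covering $\Lambda^n/G$ of~$M$. Fix an orthonormal basis $e_1,e_2$ of~$N$, and put $e(\theta)=e_1\cos\theta+e_2\sin\theta$, so that $\langle e(\theta),e(\theta')\rangle=-\cos(\theta-\theta')$. The angle~$\theta$ will be the parameter of the flexion.

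Fix a geodesic triangulation of~$S$. Take its edgewise subdivision~\cite{EdGr00} of order~$1/\delta$ in the projective barycentric coordinates, and lift it to a triangulation~$T$ of~$\Lambda^m$ with vertices~$x_u$. In these coordinates the small simplices are translates of finitely many fixed simplices scaled by~$\delta$. So the edges of~$T$ have length $O(\delta)$, the valences are bounded, and the edge vectors at a vertex of a simplex, divided by~$\delta$, are uniformly linearly independent. Here and below the bounds do not depend on~$\delta$. For a simplex~$\tau$ of~$T$, let $W_\tau\subset W$ be the span of its vertices. A vector of~$W_\tau$ is determined by its scalar products with these vertices, and the products can be prescribed arbitrarily.

\begin{lem}\label{lem_fat}
If $w\in W_\tau$ and $\langle w,x_v\rangle=1+O(\delta^2)$ for all $v\in\tau$, then $\langle w,w\rangle=1+O(\delta^2)$, and $w$ is future timelike for small~$\delta$.
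\end{lem}

\begin{proof}
Fix $u\in\tau$. Since $\langle x_u,x_v\rangle=1+O(\delta^2)$, the products of~$w$ with the edge vectors $x_v-\langle x_u,x_v\rangle x_u$ are $O(\delta^2)$. So the component of~$w$ orthogonal to~$x_u$ has length~$O(\delta)$.
\end{proof}

As the valences are bounded, we can choose $G$-invariant numbers $A_u\in\{\delta,2\delta,\dots,k_0\delta\}$, with $k_0$ independent of~$\delta$, that are different at adjacent vertices. Put
$$
\mu_u=x_u+A_ue_1+\tfrac12e(\theta),\qquad D_u=\langle\mu_u,\mu_u\rangle=\tfrac34-A_u^2-A_u\cos\theta.
$$
For an edge $[uv]$, the vector $\mu_u-\mu_v$ does not depend on~$\theta$, and $d_{uv}=-\langle\mu_u-\mu_v,\mu_u-\mu_v\rangle$ is~$O(\delta^2)$. Put $h_{uu}=0$ and
$$
h_{uv}=\frac{d_{uv}A_v}{(A_v-A_u)\left(\frac34+A_uA_v\right)}=O(\delta^2).
$$
Since $A_vD_u-A_uD_v=(A_v-A_u)(\frac34+A_uA_v)$, we have $h_{uv}D_u+h_{vu}D_v=d_{uv}$. Equivalently,
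\begin{equation}\label{eq_key}
2\langle\mu_u,\mu_v\rangle=(1+h_{uv})D_u+(1+h_{vu})D_v,
\end{equation}
and this holds for $u=v$ as well. For $u\in\tau$, define constant vectors $w_{u,\tau},\hat a_\tau,\hat b_\tau\in W_\tau$ by
$$
\langle w_{u,\tau},x_v\rangle=1+h_{uv},\qquad
\langle\hat a_\tau,x_v\rangle=\frac{\frac34+A_v^2}{2A_v},\qquad
\langle\hat b_\tau,x_v\rangle=\tfrac54-A_v^2\qquad(v\in\tau),
$$
and put
\begin{equation}\label{eq_y}
y_{u,\tau}=\frac{2\mu_u}{D_u}-w_{u,\tau},\qquad a_\tau=\hat a_\tau+e_1,\qquad b_\tau=\hat b_\tau+e(\theta).
\end{equation}

\begin{lem}\label{lem_first}
For small~$\delta$, the vectors $w_{u,\tau}$, $y_{u,\tau}$, and~$b_\tau$ are future timelike for all~$\theta$. If $u,v\in\tau\cap\rho$, then
\begin{equation}\label{eq_gram}
\langle y_{u,\tau},y_{v,\rho}\rangle=\langle w_{u,\tau},w_{v,\rho}\rangle,
\end{equation}
and the products $\langle y_{u,\tau},a_\rho\rangle$ and $\langle y_{u,\tau},b_\rho\rangle$ do not depend on~$\theta$.
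\end{lem}

\begin{proof}
Lemma~\ref{lem_fat} applies to $w_{u,\tau}$ and to~$\frac45\hat b_\tau$. In particular, $\langle b_\tau,b_\tau\rangle=\frac9{16}+O(\delta^2)$. The vector~$\mu_u$ is future timelike, and $\langle w_{u,\tau},\mu_u\rangle=1$. So $y_{u,\tau}$ is the image of~$w_{u,\tau}$ under the central symmetry of~$\Lambda^n$ about the point represented by~$\mu_u$, and is future timelike. Next,
$$
\langle y_{u,\tau},y_{v,\rho}\rangle-\langle w_{u,\tau},w_{v,\rho}\rangle=\frac{4\langle\mu_u,\mu_v\rangle}{D_uD_v}-\frac{2(1+h_{vu})}{D_u}-\frac{2(1+h_{uv})}{D_v}=0
$$
by~\eqref{eq_key}. The last assertion follows from $\langle\mu_u,a_\rho\rangle=D_u/(2A_u)$ and $\langle\mu_u,b_\rho\rangle=D_u$.
\end{proof}

Fix such a~$\delta$. For $\tau=\{u\}$, the points $x_u,b_\tau,y_{u,\tau},a_\tau$ form a hinged parallelogram in the normal plane at~$x_u$. For larger~$\tau$, however, the vector~$a_\tau$ is not timelike and cannot serve as a vertex. So we shall go from~$y_{u,\tau}$ only a short way along the line through~$a_\tau$, and return to~$x_u$ by a second hinge.

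Let $s\ne0$ be a small real number. Put $\zeta=e^{i\theta}$, and define~$\theta'$ by
$$
e^{i\theta'}=\frac{\zeta+s}{1+s\zeta}.
$$

\begin{lem}\label{lem_second}
For small $s\ne0$ there are constant vectors $\hat b'_\tau\in W_\tau$ and numbers~$\kappa_u$, chosen $G$-equivariantly, such that the vectors
$$
b'_\tau=\hat b'_\tau+e(\theta'),\qquad y'_{u,\tau}=y_{u,\tau}+\kappa_ua_\tau
$$
are future timelike, and $\langle y'_{u,\tau},b'_\rho\rangle$ does not depend on~$\theta$ whenever $u\in\tau\cap\rho$.
\end{lem}

\begin{proof}
In terms of $c=\cos\theta$ we have
\begin{equation}\label{eq_cos}
\cos\theta'=\frac{(1+s^2)c+2s}{1+s^2+2sc},\qquad
\cos(\theta'-\theta)=\frac{1+2sc+s^2(2c^2-1)}{1+s^2+2sc}.
\end{equation}
Put $\psi_u(c)=A_u\cos\theta'+\frac12\cos(\theta'-\theta)$. Let $c_u=(\frac34-A_u^2)/A_u$ be the root of~$D_u(c)$, and let $c_*=-(1+s^2)/(2s)$ be the root of the denominators in~\eqref{eq_cos}. These roots are distinct for small~$s$. Define $\hat b'_\tau$ and~$\kappa_u$ by
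$$
\langle\hat b'_\tau,x_u\rangle=\psi_u(c_u)\quad(u\in\tau),\qquad \kappa_u=\frac{s-2A_u}{D_u(c_*)}.
$$
Up to an additive constant, $\langle y'_{u,\tau},b'_\rho\rangle$ equals
$$
\frac{2\bigl(\psi_u(c_u)-\psi_u(c)\bigr)}{D_u(c)}-\kappa_u\cos\theta'.
$$
This rational function of~$c$ is regular at~$c_u$ and at infinity, and has at most a simple pole at~$c_*$. At $c=c_*$ the second numerator in~\eqref{eq_cos} is $-s$ times the first. So the residue is proportional to $(s-2A_u)/D_u(c_*)-\kappa_u=0$, and the function is constant. As $s\to0$, we have $\kappa_u\to0$ and $\psi_u(c_u)\to\frac54-A_u^2$. Hence $y'_{u,\tau}\to y_{u,\tau}$ and $b'_\tau\to b_\tau$ uniformly in~$\theta$. There are finitely many $G$-orbits of pairs $(u,\tau)$, so all these vectors are future timelike for small~$s$.
\end{proof}

Fix such an~$s$. Take a $G$-invariant subdivision~$Y$ of~$T$ so fine that, for adjacent vertices of~$Y$, every barycentric coordinate with respect to~$T$ differs by less than $1/(m+1)$. For a vertex~$p$ of~$Y$, let $\tau(p)$ be the smallest simplex of~$T$ containing it. Choose equivariantly a vertex $u(p)\in\tau(p)$ at which the coordinate of~$p$ is at least $1/(m+1)$. Then
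\begin{equation}\label{eq_labels}
u(p)\in\tau(p')\quad\text{whenever $p$ and $p'$ are equal or adjacent.}
\end{equation}
Let $K$ be the product of~$Y/G$ and the boundary of a pentagon, triangulated without new vertices. On its covering by the product of~$Y$ and the pentagon, send the five vertices over~$p$, in cyclic order, to the points represented by
\begin{equation}\label{eq_pentagon}
x_u,\quad b_\tau,\quad y_{u,\tau},\quad y'_{u,\tau},\quad b'_\tau,\qquad\text{where }u=u(p),\ \tau=\tau(p).
\end{equation}

\begin{propos}
Formula~\eqref{eq_pentagon} defines a flexion~$P_\theta$ of a bounded polyhedron in~$\Lambda^n/G$.
\end{propos}

\begin{proof}
All the vectors are future timelike and equivariant. We have to consider the product of two vectors over equal or adjacent vertices of~$Y$ whose positions in~\eqref{eq_pentagon} are equal or cyclically adjacent. The products of types $xx$, $xb$, $xb'$, $bb$, and $b'b'$ are clearly constant, and so are the products $\langle a_\tau,a_\rho\rangle$. By~\eqref{eq_labels}, Lemma~\ref{lem_first} covers the types $by$, $yy$, $yy'$, and $y'y'$, and Lemma~\ref{lem_second} covers the type~$y'b'$. In particular, the lengths of the vectors are constant, so the products remain constant after normalization.
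\end{proof}

\section{Proof of Theorem~\ref{theorem_neg}}\label{section_neg}

Let $X_0,\dots,X_{n-1}$ be the vectors~\eqref{eq_pentagon} of a facet. The computation that gives~\eqref{eq_vol} shows that the volume swept out by this facet has the differential
\begin{equation}\label{eq_flux}
\sum_{k=0}^{n-1}\det(dX_k,X_0,\dots,X_{n-1})\int\lambda_k\Bigl(\sum_{j,l}\langle X_j,X_l\rangle\lambda_j\lambda_l\Bigr)^{-\frac{n+1}2}d\lambda.
\end{equation}
The integrals here are constants, and the coordinates of the vectors are rational functions of~$\zeta$. So $\omega=d\CV(P_\theta)$ is a rational $1$-form in~$\zeta$.

\begin{propos}\label{propos_residue}
The residue of~$\omega$ at $\zeta=\infty$ equals $\pm\dfrac{i\,(1+(-1)^n)}{n-1}\vol S$.
\end{propos}

\begin{proof}
The functions $\cos\theta$, $\sin\theta$, and~$D_u$ have simple poles at $\zeta=\infty$, the last one because $A_u\ne0$. The function $e^{i\theta'}$ takes there the finite non-zero value~$1/s$. So the vectors $x_u$, $y_{u,\tau}$, $y'_{u,\tau}$, and~$b'_\tau$ are regular at~$\infty$. By~\eqref{eq_flux}, the facets over the sides $yy'$, $y'b'$, and~$b'x$ of the pentagon do not contribute to the residue.

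Let $C$ be the part of~$K$ over the sides $xb$ and~$by$. Write its vertices as $X=R_\theta\widetilde X$, where $R_\theta=\exp(\theta J)$ is the rotation of~$N$ through~$\theta$ that fixes~$W$. The vectors $\tilde x_u$ and~$\tilde b_\tau$ are constant, and
$$
\tilde y_{u,\tau}=\frac{2x_u+2A_ue(-\theta)+e_1}{D_u}-w_{u,\tau}
$$
is regular at~$\infty$. Substituting $dX=R_\theta\,d\widetilde X+JX\,d\theta$ into~\eqref{eq_flux}, we find that, up to a form regular at~$\infty$,
\begin{equation}\label{eq_Phi}
\omega=\Phi\,d\theta=\Phi\,\frac{d\zeta}{i\zeta},
\end{equation}
where $\Phi$ is the flux of the Killing field $X\mapsto JX$ through~$P_\theta(C)$.

Let $\Omega$ and~$\Omega_W$ be the constant volume forms of $\R^{1,n}$ and~$W$, the latter pulled back by the projection $\pr\colon\R^{1,n}\to W$. Let $E$ be the radial vector field. The volume form of~$\Lambda^n$ is~$\iota_E\Omega$, and $\iota_J\Omega=\pm\frac12d\langle X,X\rangle\wedge\Omega_W$. Hence, on the hyperboloid,
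$$
\iota_J\iota_E\Omega=\mp\Omega_W=\mp\frac1{n-1}\,d(\iota_E\Omega_W).
$$
The boundary of~$C$ is the difference of two copies of~$Y/G$, one with the vertices~$y_{u,\tau}$ and one with the vertices~$x_u$. By Stokes' theorem, $\Phi=\pm(I_y-I_x)/(n-1)$, where $I_y$ and~$I_x$ are the integrals of~$\iota_E\Omega_W$ over these copies. The integral of this form over the simplex with vertices $X_0,\dots,X_m$ is
\begin{equation}\label{eq_proj}
\det(\pr X_0,\dots,\pr X_m)\int\Bigl(\sum_{j,l}\langle X_j,X_l\rangle\lambda_j\lambda_l\Bigr)^{-\frac{m+1}2}d\lambda.
\end{equation}
For a simplex in~$\Lambda^m$ this is its oriented volume. So $I_x=\vol S$ by Lemma~\ref{lem_cycle}.

For the other copy, \eqref{eq_gram} allows us to replace $y_{u,\tau}$ by~$w_{u,\tau}$ inside the integral in~\eqref{eq_proj}. In the determinant,
$$
\pr y_{u,\tau}=\frac{2x_u}{D_u}-w_{u,\tau}\longrightarrow-w_{u,\tau}\qquad\text{as }\zeta\to\infty.
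$$
So $I_y$ tends to $(-1)^{m+1}$ times the volume of the cycle~$Y/G$ under the equivariant mapping $p\mapsto w_{u(p),\tau(p)}$ to~$\Lambda^m$. By Lemma~\ref{lem_cycle}, this volume is again $\vol S$. Thus $\Phi(\infty)=\pm(1+(-1)^m)\vol S/(n-1)$, and the proposition follows from~\eqref{eq_Phi}.
\end{proof}

If $n$ is even, then $\omega\ne0$, so $\CV(P_\theta)$ is non-constant on every interval. Apply Lemma~\ref{lem_degenerate} in~$\Lambda^n/G$. At least one of the resulting flexible polyhedra with non-degenerate faces has non-constant volume. It is homologous to zero, because $H_{n-1}(\Lambda^n/G)=H_{n-1}(S)=0$. Its projection to~$M$ proves Theorem~\ref{theorem_neg}.

\section{Proofs of Corollary~\ref{cor_arith} and Theorem~\ref{theorem_main}}\label{section_arith}

For odd~$n$, the corollary follows from Theorem~\ref{theorem_pos}. Let $n\ge4$ be even. We use the standard description of arithmetic groups, see~\cite[Ch.~6]{ViSh93}. The group~$\Gamma$ is commensurable with the group of integral automorphisms of a quadratic form~$f$ over a totally real number field~$k$. This form has signature $(1,n)$ at one real place and is definite at the others. The group of such a form is cocompact if and only if the form is anisotropic over~$k$. By Meyer's theorem, an indefinite rational form in five or more variables is isotropic. So $M$ is closed exactly when $k\ne\Q$.

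Suppose that $W$ is a Lorentzian subspace of dimension $n-1$ defined over~$k$, and that $f|_W$ is anisotropic. Then the elements of~$\Gamma$ that fix $W^\perp$ pointwise act cocompactly on $W\cap\Lambda^n$, and Theorem~\ref{theorem_neg} applies. If $k\ne\Q$, any Lorentzian subspace of this dimension defined over~$k$ will do. If $k=\Q$ and $n=4$, write $f=\xi\eta-ax^2-by^2-cz^2$ with positive integers $a,b,c$. Choose an odd prime~$\ell$ modulo which $-ab$ is a quadratic non-residue. On the subspace $\xi=\ell\eta$, $z=0$ the form becomes $\ell\eta^2-ax^2-by^2$, which is Lorentzian and anisotropic.

Now let $k=\Q$ and $n\ge6$. Suppose that a subgroup $G\subset\Gamma$ acts cocompactly on a plane $W\cap\Lambda^n$ of codimension~$2$. We may assume that $G$ consists of integral matrices. By the Borel density theorem, $W\otimes\C$ is an irreducible $G$-module. Since $n-1>2$, it is the only irreducible submodule of~$\C^{n+1}$ of this dimension. So it is invariant under all automorphisms of~$\C$, and $W$ is rational. By Meyer's theorem, $f|_W$ is isotropic. Hence the group of automorphisms of the lattice $W\cap\Z^{n+1}$ is not cocompact, a contradiction. By Theorem~\ref{theorem_pos}, the Bellows conjecture holds for bounded polyhedra in~$M$. This proves Corollary~\ref{cor_arith}.

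Closed arithmetic hyperbolic manifolds exist in every dimension. For instance, take a torsion-free orientation-preserving subgroup of finite index in the group of the form $\sqrt2\,x_0^2-x_1^2-\dots-x_n^2$ over~$\Z[\sqrt2]$. So Theorem~\ref{theorem_main} follows from Theorem~\ref{theorem_pos} and Corollary~\ref{cor_arith}.

\begin{thebibliography}{99}

\bibitem{Ale97} V.\,Alexandrov, \textit{An example of a flexible polyhedron with nonconstant volume in the spherical space,} Beitr. Algebra Geom. \textbf{38}:1 (1997), 11--18.

\bibitem{BCR98} J.\,Bochnak, M.\,Coste, M.-F.\,Roy, \textit{Real Algebraic Geometry,} Springer, 1998.

\bibitem{Bri97} R.\,Bricard, \textit{M\'emoire sur la th\'eorie de l'octa\`edre articul\'e,} J. Math. Pures Appl. (5) \textbf{3} (1897), 113--148.

\bibitem{Con77} R.\,Connelly, \textit{A counterexample to the rigidity conjecture for polyhedra,} Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 333--338.

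\bibitem{DuSa82} J.\,L.\,Dupont, C.-H.\,Sah, \textit{Scissors congruences, II,} J. Pure Appl. Algebra \textbf{25} (1982), 159--195.

\bibitem{EdGr00} H.\,Edelsbrunner, D.\,R.\,Grayson, \textit{Edgewise subdivision of a simplex,} Discrete Comput. Geom. \textbf{24} (2000), 707--719.

\bibitem{Gai12} A.\,A.\,Gaifullin, \textit{Generalization of Sabitov's theorem to polyhedra of arbitrary dimensions,} Discrete Comput. Geom. \textbf{52}:2 (2014), 195--220, arXiv:1210.5408.

\bibitem{Gai13} A.\,A.\,Gaifullin, \textit{Flexible cross-polytopes in spaces of constant curvature,} Proc. Steklov Inst. Math. \textbf{286} (2014), 77--113, arXiv:1312.7608.

\bibitem{Gai15a} A.\,A.\,Gaifullin, \textit{Embedded flexible spherical cross-polytopes with nonconstant volumes,} Proc. Steklov Inst. Math. \textbf{288} (2015), 56--80, arXiv:1501.06198.

\bibitem{Gai15b} A.\,A.\,Gaifullin, \textit{The analytic continuation of volume and the Bellows conjecture in Lobachevsky spaces,} Sb. Math. \textbf{206}:11 (2015), 1564--1609, arXiv:1504.02977.

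\bibitem{Li26a} S.\,Li, \textit{On the volume of flexible polyhedra in even-dimensional hyperbolic space,} preprint (2026), arXiv:2612.35531.

\bibitem{Li26b} S.\,Li, \textit{Volume invariance for flexible hyperbolic polyhedra with finite or ideal vertices,} preprint (2026), arXiv:2612.24329.

\bibitem{Mil94} J.\,Milnor, \textit{The Schl\"afli differential equality,} in: Collected Papers, Vol.~1, Publish or Perish, 1994, 281--295.

\bibitem{Sab96} I.\,Kh.\,Sabitov, \textit{Volume of a polyhedron as a function of its metric,} Fundam. Prikl. Mat. \textbf{2}:4 (1996), 1235--1246 (in Russian).

\bibitem{Ser80} J.-P.\,Serre, \textit{Trees,} Springer, 1980.

\bibitem{ViSh93} E.\,B.\,Vinberg, O.\,V.\,Shvartsman, \textit{Discrete groups of motions of spaces of constant curvature,} in: Geometry~II, Encycl. Math. Sci. \textbf{29}, Springer, 1993, 139--248.

\end{thebibliography}
\end{document}
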